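# A Short Proof that Functionality of Compositions of Tree Transducers is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Maneth, Seidl, and Vu that functionality of compositions of top-down and bottom-up tree transducers is decidable. The proof is one structural induction, carried out up to an equivalence that identifies all sets with two or more elements.

## 1 Introduction

Top-down tree transducers go back to Rounds [14] and Thatcher [15]. A nondeterministic transducer is *functional* if no input has two different outputs. Ésik [7] showed that this property is decidable, also for transducers with regular look-ahead.

His result does not directly apply to compositions, since their expressive power grows with every additional transducer [5]. The problem for compositions was solved by Maneth, Seidl, and Vu [10, 11]. They proved that functionality is decidable for every composition of top-down and bottom-up transducers. A functional composition can then be turned into one deterministic top-down transducer with look-ahead, by a result of Engelfriet [4], and definability results such as those of [9] become available for it. Here we give a simpler proof of the full theorem, including the construction of the deterministic transducer.

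The proof in [10] refines Baker's product construction [1] by domain automata and look-ahead. Most of the work lies in showing that the product is functional whenever the composition is. To this end, computations of the product are replaced by "synchronized" ones, which simulate the composition. This takes inductions over partial input trees that track which state reaches which node. Longer compositions and bottom-up transducers are then handled by decomposition and composition theorems.

Our idea is as follows. For sets of trees, write $A\approx B$ if $A=B$ or if both sets have at least two elements. A composition first chooses an intermediate subtree and then copies it, whereas a product makes a separate choice for each copy. This is the classical difference between inside-out and outside-in substitution [2, 6]. Once failing choices are excluded, *the difference is invisible up to* $\approx$. Moreover, $\approx$ is preserved by unions and substitutions. Thus each state of the product agrees up to $\approx$ with the composition it stands for, on every input and with no assumption of functionality. This is proved by induction on the input, and no computation has to be synchronized. The same step can be repeated for any number of top-down and bottom-up transducers.

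The plan of reducing to one transducer with look-ahead is from [10], and our product is a variant of theirs. That paper also explains why separate choices should be harmless in a functional composition, and it records, for whole translations, the agreement that we denote by $\approx$. Our contribution is to make this agreement the induction hypothesis for individual states. The classes of $\approx$ (no value, one given value, many values) are familiar from constant propagation [8].

Beyond elementary facts on tree automata, the only result we use is Ésik's theorem for a single transducer, which [10] uses as well. The Appendix gives a short proof of it for completeness.

## 2 Top-Down and Bottom-Up Tree Transducers

Let $[k]=\{1,\dots,k\}$. The set of trees over a finite ranked alphabet $\Sigma$ is $\mathcal T_\Sigma$. Allowing the elements of a set $B$ as additional leaf labels gives $\mathcal T_\Sigma[B]$. We use variables $X_k=\{x_1,\dots,x_k\}$ and $Y_m=\{y_1,\dots,y_m\}$. For a set $Q$ of states, $Q(X_k)$ is the set of leaf labels $q(x_i)$, and likewise for $Q(Y_m)$.

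We need two kinds of substitution.

- For $\xi\in\mathcal T_\Delta[Y_m]$ and $\bar t=(t_1,\dots,t_m)$, the tree $\xi[\bar t]$ is obtained by replacing every $y_j$ by $t_j$.
- For $\zeta\in\mathcal T_\Delta[B]$ and sets of trees $A_b$ ($b\in B$), the set $\zeta\langle b\leftarrow A_b\rangle$ consists of all trees obtained by replacing each leaf labeled $b$ by an element of $A_b$. The choice is made *independently at each leaf*. Labels that do not occur in $\zeta$ are irrelevant.

An *automaton* is a complete deterministic bottom-up finite tree automaton. We denote it by the map $h:\mathcal T_\Delta\to H$ that sends a tree to the state reached at its root, and call $h(t)$ the *type* of $t$. We write $h(\xi,\bar e)$ for the state reached on $\xi\in\mathcal T_\Delta[Y_m]$ when each $y_j$ is given the state $e_j$. The automaton *recognizes* every union of sets $h^{-1}(e)$, and such languages are *regular*. Given finitely many regular languages, we can construct one automaton that recognizes all of them.

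To treat both kinds of transducers at once, we use a common generalization in the manner of Engelfriet [2].

**Definition 1.** A *transducer* $T=(Q,\Sigma,\Delta,R,q_0)$ has a finite set $Q$ of states, input and output alphabets $\Sigma$ and $\Delta$, an initial state $q_0$, and a finite set $R$ of rules

$$q(a(x_1,\dots,x_k))\xrightarrow{\;G\;}\xi\quad\text{with}\quad y_1=q_1(x_{i_1}),\ \dots,\ y_m=q_m(x_{i_m}).\tag{1}$$

Here $a\in\Sigma$ has rank $k$, $m\ge0$, $q,q_j\in Q$, $i_j\in[k]$, $\xi\in\mathcal T_\Delta[Y_m]$, and the *guard* $G\subseteq\mathcal T_\Sigma$ is regular. For $s=a(s_1,\dots,s_k)$, the set $T_q(s)$ consists of all trees $\xi[\bar t]$ such that (1) is a rule, $s\in G$, and $t_j\in T_{q_j}(s_{i_j})$ for all $j\in[m]$.

Let $T(s)=T_{q_0}(s)$ and $\operatorname{dom}(q)=\{s\mid T_q(s)\neq\emptyset\}$. These maps extend to sets of inputs by taking unions. Several initial states can be replaced by a fresh state that has the rules of all of them. The *composition* of transducers $T_1,\dots,T_n$ with matching alphabets is $\tau(s)=T_n(\cdots T_1(s)\cdots)$. It is *functional* if $|\tau(s)|\le1$ for all $s$.

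The usual models are special cases. A *bottom-up* rule $a(q_1(x_1),\dots,q_k(x_k))\to q(\xi)$ is the case $m=k$, $i_j=j$, $G=\mathcal T_\Sigma$, with each $x_j$ in $\xi$ renamed to $y_j$. The final states serve as initial states.

A *top-down transducer with look-ahead* (*la-transducer*) [3] is the case in which each $y_j$ occurs exactly once in $\xi$. We then write $q_j(x_{i_j})$ in place of $y_j$, so a right-hand side is a tree $\zeta\in\mathcal T_\Delta[Q(X_k)]$. On input $s=a(s_1,\dots,s_k)\in G$, such a rule contributes to $T_q(s)$ the set

$$\zeta\langle q'(x_i)\leftarrow T_{q'}(s_i)\rangle.\tag{2}$$

An la-transducer is *deterministic* if distinct rules for the same $q$ and $a$ have disjoint guards. It is an ordinary *top-down transducer* if all guards are $\mathcal T_\Sigma$.

Look-ahead is often written as a test on the subtrees $s_1,\dots,s_k$. To obtain that form, take an automaton recognizing all guards and split each rule according to the types of these subtrees. This preserves determinism.

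**Proposition 1 (Ésik [7]).** *It is decidable whether a given la-transducer is functional.*

The next two lemmas are standard.

**Lemma 1.** *Let $T$ be a transducer and $h:\mathcal T_\Delta\to H$ an automaton. For $q\in Q$ and $e\in H$ put*

$$T_{q,e}(s)=\{t\in T_q(s)\mid h(t)=e\}.$$

*Then $\{s\mid T_{q,e}(s)\ne\emptyset\}$ is effectively regular, and hence so is $\operatorname{dom}(q)$.*

*Proof.* Let $g$ recognize all guards of $T$. The map $s\mapsto\big(g(s),(h(T_q(s)))_{q\in Q}\big)$ is computed by an automaton. Indeed, $g(s)$ determines which guards contain $s$, and an applicable rule (1) contributes to $h(T_q(s))$ exactly the types $h(\xi,\bar e)$ with $e_j\in h(T_{q_j}(s_{i_j}))$ for all $j$. ∎

The second lemma runs an la-transducer on a tree with variables until it reaches the variables.

**Lemma 2.** *Let $M=(P,\Delta,\Omega,R',p_0)$ be an la-transducer whose guards are recognized by $h:\mathcal T_\Delta\to H$. Given $p\in P$, $\xi\in\mathcal T_\Delta[Y_m]$, and $\bar e\in H^m$, one can compute a finite set $Z_p(\xi,\bar e)\subseteq\mathcal T_\Omega[P(Y_m)]$ such that*

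$$M_p(\xi[\bar t])=\bigcup_{\zeta\in Z_p(\xi,\bar e)}\zeta\langle p'(y_j)\leftarrow M_{p'}(t_j)\rangle$$

*whenever $h(t_j)=e_j$ for all $j\in[m]$.*

*Proof.* Put $Z_p(y_j,\bar e)=\{p(y_j)\}$. For $\xi=b(\xi_1,\dots,\xi_l)$, the type $h(\xi,\bar e)$ determines which rules for $p$ and $b$ apply to $\xi[\bar t]$. Let $Z_p(\xi,\bar e)$ be the union of the sets $\gamma\langle p'(x_i)\leftarrow Z_{p'}(\xi_i,\bar e)\rangle$ over the right-hand sides $\gamma$ of these rules. The equation follows from (2) by induction on $\xi$, since on both sides all leaves are expanded independently. ∎

## 3 Functionality of Two-Fold Compositions

We consider a transducer $T$ followed by an la-transducer $M$. The plain product construction uses $M$ to translate the right-hand sides of $T$. The following example shows its two defects, both identified in [10], and one discrepancy that need not be repaired.

**Example 1.** Let $T$ and $M$ be top-down transducers with initial states $q$ and $p$ and rules

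$$\begin{array}{lll}
q(a(x_1))\to a(q(x_1)), & q(c)\to 0, & q(c)\to 1,\\
p(a(x_1))\to f(p_1(x_1),p_2(x_1)),\quad & p_i(0)\to 0,\quad & p_i(1)\to 1\qquad(i=1,2).
\end{array}$$

On input $a(c)$, the composition outputs $f(0,0)$ and $f(1,1)$. The product chooses an output of $q$ separately for $p_1$ and $p_2$, so it also outputs $f(0,1)$ and $f(1,0)$. This is harmless, since both have more than one output.

If we remove the rule $p_1(1)\to1$, the composition outputs only $f(0,0)$, but the product still outputs $f(0,1)$. To prevent this, all copies will agree on the *type* of the chosen tree.

If instead $p$ has the rule $p(a(x_1))\to0$ and $q$ has no rule for $c$, the composition has no output, but the product outputs $0$. To prevent this, a *guard* will check that the chosen trees exist. ∎

### 3.1 Construction of the LA-Transducer $N$

Let $T=(Q,\Sigma,\Delta,R,q_0)$ and $M=(P,\Delta,\Omega,R',p_0)$. By Lemma 1 we can construct an automaton $h:\mathcal T_\Delta\to H$ that recognizes all guards of $M$ and all sets $\operatorname{dom}(p)$, $p\in P$.

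The la-transducer $N$ has the states $(q,e,p)\in Q\times H\times P$. All states $(q_0,e,p_0)$ are initial, and they are replaced by one fresh state as explained above. For every rule (1) of $T$, every $\bar e\in H^m$, every $p\in P$, and every $\zeta\in Z_p(\xi,\bar e)$, the transducer $N$ has the rule

$$(q,h(\xi,\bar e),p)\,(a(x_1,\dots,x_k))\xrightarrow{\;G'\;}\zeta'.$$

Here $\zeta'$ is $\zeta$ with each leaf $p'(y_j)$ relabeled by $(q_j,e_j,p')(x_{i_j})$, and

$$G'=\{a(s_1,\dots,s_k)\in G\mid T_{q_j,e_j}(s_{i_j})\neq\emptyset\text{ for all }j\in[m]\}.$$

This guard is effectively regular by Lemma 1.

### 3.2 Correctness of the LA-Transducer $N$

Recall that $A\approx B$ means that $A=B$ or that $|A|\ge2$ and $|B|\ge 2$. This is an equivalence relation.

**Lemma 3.** *The relation $\approx$ is preserved by unions and substitutions:*

1. *If $A_i\approx A'_i$ for all $i$, then $\bigcup_iA_i\approx\bigcup_iA'_i$.*
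2. *If $A_b\approx A'_b$ for all $b$, then $\zeta\langle b\leftarrow A_b\rangle\approx\zeta\langle b\leftarrow A'_b\rangle$.*

*Proof.* In (2), consider only labels that occur in $\zeta$. If all corresponding sets are equal, both claims are trivial. Otherwise, two corresponding sets have at least two elements each. In (1), so do both unions. In (2), if some pair $A_b,A'_b$ is empty, both sides are empty. If no pair is empty, varying the choice at one leaf gives two trees on each side. ∎

The next lemma is the key step. On the left one index $i$ is chosen for all leaves, and on the right each leaf chooses its own.

**Lemma 4.** *Let $\zeta\in\mathcal T_\Omega[B]$, let $I\neq\emptyset$, and let $A_b^i\subseteq\mathcal T_\Omega$ for $b\in B$ and $i\in I$. Suppose that, for each $b$, either all or none of the sets $A_b^i$ are empty. Then*

$$\bigcup_{i\in I}\zeta\langle b\leftarrow A_b^i\rangle\;\approx\;\zeta\Big\langle b\leftarrow\bigcup_{i\in I}A_b^i\Big\rangle.$$

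*Proof.* Consider only labels that occur in $\zeta$, and put $A_b=\bigcup_iA_b^i$. If some $A_b$ is empty, both sides are empty. So assume that all $A_b^i$ are nonempty. If every $A_b$ is a singleton, then $A_b^i=A_b$ for all $b$ and $i$, and the two sides are equal.

Otherwise some $A_b$ contains two trees $r\ne r'$. Fix a leaf $v$ of $\zeta$ labeled $b$. Choosing $i$ with $r\in A_b^i$ gives a tree on the left whose subtree at $v$ is $r$. The same holds for $r'$. So the left side has at least two elements, and the right side contains the left. ∎

**Lemma 5.** *For all states $(q,e,p)$ and all $s\in\mathcal T_\Sigma$,*

$$N_{(q,e,p)}(s)\approx M_p(T_{q,e}(s)).$$

*Proof.* We use induction on $s=a(s_1,\dots,s_k)$. Call a pair consisting of a rule (1) for $q$ and $a$ and a tuple $\bar e\in H^m$ *active* if $h(\xi,\bar e)=e$ and $s\in G'$. The latter means that $s\in G$ and that

$$I=T_{q_1,e_1}(s_{i_1})\times\dots\times T_{q_m,e_m}(s_{i_m})$$

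is nonempty. (For $m=0$, the set $I$ consists of the empty tuple.)

By Definition 1, $T_{q,e}(s)$ consists of the trees $\xi[\bar t]$ with $\bar t\in I$, taken over all active pairs. Lemma 2 and the construction of $N$ therefore give

$$M_p(T_{q,e}(s))=\bigcup_{\text{active}}\ \bigcup_{\zeta\in Z_p(\xi,\bar e)}\ \bigcup_{\bar t\in I}\zeta\langle p'(y_j)\leftarrow M_{p'}(t_j)\rangle,$$

$$N_{(q,e,p)}(s)=\bigcup_{\text{active}}\ \bigcup_{\zeta\in Z_p(\xi,\bar e)}\zeta\langle p'(y_j)\leftarrow N_{(q_j,e_j,p')}(s_{i_j})\rangle.$$

Fix an active pair and a tree $\zeta$. Since $h$ recognizes $\operatorname{dom}(p')$ and $h(t_j)=e_j$, whether $M_{p'}(t_j)$ is empty does not depend on $\bar t\in I$. So Lemma 4 applies. As $I$ is a nonempty product, $t_j$ ranges over all of $T_{q_j,e_j}(s_{i_j})$. Hence

$$\begin{aligned}
\bigcup_{\bar t\in I}\zeta\langle p'(y_j)\leftarrow M_{p'}(t_j)\rangle
&\approx\zeta\langle p'(y_j)\leftarrow M_{p'}(T_{q_j,e_j}(s_{i_j}))\rangle\\
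&\approx\zeta\langle p'(y_j)\leftarrow N_{(q_j,e_j,p')}(s_{i_j})\rangle,
\end{aligned}$$

where the second step uses the induction hypothesis and Lemma 3(2). Lemma 3(1) completes the proof. ∎

Taking $q=q_0$, $p=p_0$, and the union over $e\in H$, we obtain the following.

**Theorem 1.** *Given a transducer $T$ and an la-transducer $M$ over the output alphabet of $T$, one can construct an la-transducer $N$ with $N(s)\approx M(T(s))$ for all $s$.*

### 3.3 Functionality of Arbitrary Compositions

The result of Theorem 1 is again an la-transducer, so the theorem can be applied repeatedly, starting from the output side.

**Theorem 2 (Maneth, Seidl, and Vu [10]).** *It is decidable whether a given composition of top-down and bottom-up tree transducers is functional. If it is, one can construct an equivalent deterministic top-down tree transducer with look-ahead.*

*Proof.* Let $\tau$ be the composition of $T_1,\dots,T_n$. Let $M_{n+1}$ be a top-down transducer for the identity on the output trees of $T_n$. For $i=n,\dots,1$, obtain $M_i$ from $T_i$ and $M_{i+1}$ by Theorem 1. Downward induction on $i$ and Lemma 3(1) give

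$$M_i(s)\approx\bigcup_{t\in T_i(s)}M_{i+1}(t)\approx T_n(\cdots T_i(s)\cdots).$$

Thus $M=M_1$ satisfies $M(s)\approx\tau(s)$ for all $s$. So $\tau$ is functional if and only if $M$ is, which is decidable by Proposition 1. In that case $M(s)=\tau(s)$ for all $s$.

It remains to make $M$ deterministic, which we do as in [4]. Restrict the guard of each rule to the trees $a(s_1,\dots,s_k)$ such that $s_i\in\operatorname{dom}(p')$ for all leaves $p'(x_i)$ of its right-hand side. This is effective by Lemma 1 and does not change any set $M_p(s)$. Then order the rules for each state and input symbol, and subtract from each guard the earlier ones.

The resulting la-transducer $D$ is deterministic, and $D_p(s)\subseteq M_p(s)$. If $M_p(s)\ne\emptyset$, then some restricted guard of a rule for $p$ contains $s$. The first such rule applies in $D$, and by induction on $s$ all its calls yield an output. So $D_p(s)\neq\emptyset$. As $M$ is functional, $D(s)=M(s)=\tau(s)$ for all $s$. ∎

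## 4 Conclusion

Every composition of top-down and bottom-up transducers agrees up to $\approx$ with a single la-transducer that can be constructed from it. The reason is Lemma 4: letting copies choose independently may add outputs, but only where there were already two.

The argument does not count beyond one, since in Example 1 two outputs become four. It therefore does not decide whether a composition has at most $k$ outputs per input for $k\geq2$. Also, each step of the iteration uses the subset construction of Lemma 1, and we claim no improvement in complexity.

## References

1. Baker, B.S.: Composition of top-down and bottom-up tree transductions. Inf. Control 41(2), 186–213 (1979)
2. Engelfriet, J.: Bottom-up and top-down tree transformations – a comparison. Math. Syst. Theory 9(3), 198–231 (1975)
3. Engelfriet, J.: Top-down tree transducers with regular look-ahead. Math. Syst. Theory 10, 289–303 (1977)
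4. Engelfriet, J.: On tree transducers for partial functions. Inf. Process. Lett. 7(4), 170–172 (1978)
5. Engelfriet, J.: Three hierarchies of transducers. Math. Syst. Theory 15(2), 95–125 (1982)
6. Engelfriet, J., Schmidt, E.M.: IO and OI. I. J. Comput. Syst. Sci. 15(3), 328–353 (1977)
7. Ésik, Z.: Decidability results concerning tree transducers I. Acta Cybern. 5(1), 1–20 (1980)
8. Kildall, G.A.: A unified approach to global program optimization. In: POPL, pp. 194–206 (1973)
9. Maneth, S., Seidl, H., Vu, M.: Definability results for top-down tree transducers. In: DLT (2021). arXiv:2105.14860
10. Maneth, S., Seidl, H., Vu, M.: How to decide functionality of compositions of top-down tree transducers. arXiv:2209.01044 (2022)
11. Maneth, S., Seidl, H., Vu, M.: Functionality of compositions of top-down tree transducers is decidable. Inf. Comput. 296, 105131 (2024). Journal version of [10]; our comparisons refer to the text of [10].
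12. Müller-Olm, M., Rüthing, O., Seidl, H.: Checking Herbrand equalities and beyond. In: VMCAI, LNCS 3385, pp. 79–96 (2005)
13. Robinson, J.A.: A machine-oriented logic based on the resolution principle. J. ACM 12(1), 23–41 (1965)
14. Rounds, W.C.: Mappings and grammars on trees. Math. Syst. Theory 4(3), 257–287 (1970)
15. Thatcher, J.W.: Generalized² sequential machine maps. J. Comput. Syst. Sci. 4(4), 339–367 (1970)

## Appendix: Functionality of One LA-Transducer

A reader who accepts Ésik's theorem may skip this appendix. We bound the height of a smallest counterexample. The argument uses unification [13] to bound chains of systems of term equations, as is done in [12].

*Proof of Proposition 1.* Let $M=(P,\Delta,\Omega,R',p_0)$ be an la-transducer with $n$ states. Let $h:\mathcal T_\Delta\to H$ recognize its guards and the domains of its states. Call a tree $t$ *bad* if $|M(t)|\ge2$. This can be tested, since $M(t)$ is finite and computable.

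Let $t$ be a bad tree with as few nodes as possible. We show that no type occurs at more than $2n+1$ nodes of a root-to-leaf path of $t$. It then suffices to test the finitely many trees of height at most $(2n+1)|H|$.

Let $v_1,\dots,v_r$ be distinct nodes on one path, listed from top to bottom, whose subtrees $t_1,\dots,t_r$ all have type $e$. Let $\xi_i$ be $t$ with the subtree at $v_i$ replaced by $y_1$. Then $\xi_j[t_j]=t$ is bad. For $i<j$, the tree $\xi_i[t_j]$ is smaller than $t$ and hence not bad.

Let $U$ be the set of labels $p(y_1)$ with $h^{-1}(e)\subseteq\operatorname{dom}(p)$, regarded as unknowns; thus $|U|\le n$. Put $Z_i=Z_{p_0}(\xi_i,e)\cap\mathcal T_\Omega[U]$. The omitted trees contribute no output in Lemma 2. Let $U_i$ be the set of unknowns occurring in $Z_i$, and let $E_i$ be the system of all equations $\zeta=\zeta'$ with $\zeta,\zeta'\in Z_i$. For each $j$, fix an assignment $\theta_j$ that maps every $p(y_1)\in U$ to a tree in $M_p(t_j)$. By Lemma 2, the tree $\xi_i[t_j]$ is not bad if and only if both of the following hold:

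- **(a)** $M_p(t_j)$ is a singleton for every $p(y_1)\in U_i$;
- **(b)** $\theta_j$ solves $E_i$.

For each $j$, both conditions hold for all $i<j$, and one of them fails for $i=j$.

If (a) fails, then $U_j\not\subseteq U_1\cup\dots\cup U_{j-1}$. This happens for at most $n$ indices $j$.

If (b) fails, then $\theta_j$ solves $E_1,\dots,E_{j-1}$ but not $E_j$. Solve the systems one after another by unification. At such an index $j$, the earlier systems have a most general unifier, and it does not satisfy $E_j$ identically. Adding $E_j$ therefore eliminates at least one more unknown or makes the accumulated system unsolvable. In the latter case no further index of this kind can occur. So there are at most $n+1$ such indices.

Altogether $r\le2n+1$. ∎
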